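\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\numberwithin{equation}{section}
\DeclareMathOperator{\Sl}{sl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sech}{sech}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}

\begin{document}
\title{\bf\Large On Blow-up in $H^1$ for a Canonical Class of Cubic-Quintic Nonlinear Schr\"{o}dinger Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we determine which of the $\Sl(2,\mathbb{R})$-invariant canonical cubic-quintic Schr\"odinger equations with real coefficients and a subcritical Hardy potential have solutions blowing up in $H^1$. The criterion is an explicit inequality between the coefficients. We identify the sharp threshold mass and, whenever the cubic term is present, all blow-up solutions of that mass. The ground state is shown to be unique and nondegenerate for all signs of the coefficients, by writing the energy as a sum of two squares with coefficients depending on the cumulative mass. The previously known blow-up profile, which has infinite mass, is recovered as a limit of ground states.
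\end{abstract}

\section{Introduction}
This paper deals with the formation of singularities for the cubic-quintic nonlinear Schr\"odinger equation
\begin{equation}\label{eq}
iu_t+u_{xx}+\frac{g}{x}|u|^2u+q|u|^4u+\frac{h}{x^2}u=0,\qquad x>0,
\end{equation}
in the Sobolev space $X=H^1_0(0,\infty)$. The constants $g,q,h$ are real and $h<1/4$, which is exactly the range where the quadratic part of the energy controls $\|u_x\|_2^2$. We put
\begin{equation}\label{const}
\gamma=1+\sqrt{1-4h}\qquad\text{and, for } q\le0,\qquad \kappa=\sqrt{-q/3},\quad g_c=2\gamma\kappa .
\end{equation}

Eq. \eqref{eq} is the canonical form of the variable coefficient cubic-quintic equations whose symmetry algebra is four-dimensional and contains $\Sl(2,\mathbb{R})$ \cite{OG}. For $q<0$ and $g=g_c$, \"Ozemir \cite{Oz} found the stationary solution
\begin{equation}\label{zeta}
\zeta(x)=\Big[\frac{w_\infty x^\gamma}{1+x^{1+\gamma}}\Big]^{1/2},\qquad w_\infty=\frac{1+\gamma}{2\kappa}.
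\end{equation}
Following \cite{GHO}, he showed that its conformal image blows up in $L_p$ for $2<p\le\infty$ and in the sense of distributions. This solution is not in $L_2$, and blow-up in Sobolev spaces was left in \cite{Oz} as an open problem.

To state our answer we need the mass $M(u)=\int|u|^2dx$, the energy
\begin{equation}\label{energy}
E(u)=\int_0^\infty\Big(|u_x|^2-\frac{h}{x^2}|u|^2-\frac{g}{2x}|u|^4-\frac q3|u|^6\Big)dx
\end{equation}
and the threshold
\begin{equation}\label{Mstar}
M_*=\inf\{M(u):\ u\in X,\ u\ne0,\ E(u)\le0\},\qquad \inf\emptyset=\infty .
\end{equation}
By a \emph{ground state} we mean a positive minimizer $Q$ of \eqref{Mstar} which solves
\begin{equation}\label{gs}
Q''+\frac{h}{x^2}Q+\frac gxQ^3+qQ^5=Q .
\end{equation}
Every minimizer will be seen to be a ground state up to phase and scaling. We prove the following.
\begin{itemize}
\item[R1.] Eq. \eqref{eq} has solutions blowing up in $X$ if and only if either $q>0$, or $q\le0$ and $g>g_c$. Solutions of mass below $M_*$ are global, and blow-up occurs at every mass above $M_*$ (Theorem \ref{T1}).
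\item[R2.] For all $g,q$ and $h<1/4$ there is at most one ground state, and it is nondegenerate (Theorem \ref{T2}).
\item[R3.] Unless $q>0$, $g=0$ and $h\le0$, the blow-up solutions of mass $M_*$ are exactly
\begin{equation}\label{pc}
u(x,t)=\Big(\frac{\lambda}{T-t}\Big)^{1/2}Q\Big(\frac{\lambda x}{T-t}\Big)\exp\Big[i\Big(P_0+\frac{4\lambda^2-x^2}{4(T-t)}\Big)\Big]
\end{equation}
with $\lambda,T>0$ and $P_0\in\mathbb{R}$. There are none if there is no ground state (Theorem \ref{T3}).
\item[R4.] If $q<0$ and $g\to g_c^+$, then $M_*=\frac{w_\infty}{2}\ln\frac1{g-g_c}+O(1)$ and the rescaled ground state tends to $\zeta$ (Theorem \ref{T4}).
\end{itemize}
Thus the coefficients of \eqref{zeta} lie on the boundary of the blow-up region, and for them no solution in $X$ blows up. Table \ref{tab} collects the cases. There $M_0=\frac\pi2\sqrt{3/q}$ for $q>0$, and we set $M_0=\infty$ for $q\le 0$.

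\begin{table}[ht]
\caption{Threshold mass, ground states and blow-up at the threshold}
\centering\small
\begin{tabular}{l c c l}
\hline\hline
Coefficients & $M_*$ & Ground state & Blow-up at mass $M_*$\\
\hline
$q\le0$, $g\le g_c$ & $\infty$ & none & none at any mass\\
$q\le0$, $g>g_c$ & finite & unique & \eqref{pc}\\
$q>0$; $g>0$ or $g=0<h$ & $<M_0$ & unique & \eqref{pc}\\
$q>0$, $g<0<h$ & $\le M_0$ & at most one & \eqref{pc}, if $Q$ exists\\
$q>0$, $g<0$, $h\le0$ & $M_0$ & none & none\\
$q>0$, $g=0$, $h\le0$ & $M_0$ & none & not classified here\\
\hline
\end{tabular}
\label{tab}
\end{table}

Let us compare this with the literature. For the constant coefficient critical equation, the threshold is due to Weinstein \cite{We} and the classification to Merle \cite{Me}. Their theorems were extended to one weighted power in \cite{Ge,CoG}, and to one power with a Hardy potential in \cite{CsG,MNN}. See also \cite{Cs} for standing waves on the half-line, and \cite{Liu1,Liu2} for recent scattering results in dimensions $d\ge3$. All these works concern a single nonlinearity, which always produces blow-up at large mass when it is focusing and critical. In the double-power equation of \cite{LMR} only one power is critical. In \eqref{eq} both are critical and they may compete. The case $gq\ne0$ is the one for which we claim novelty.

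The main difficulty is R2. For one power, uniqueness is obtained from Pohozaev functions or by shooting \cite{SW,MNN,YZZ}. For two powers, uniqueness of positive solutions can fail \cite{DPG}, and the recent results of \cite{SZ} concern two focusing terms with constant coefficients. We use instead the identity \eqref{sos}, which we have not seen elsewhere. It combines completion of squares in the manner of Bogomolny \cite{Bo} with the use of the cumulative mass as a variable, as done by Benguria and Loss \cite{BL} for constant coefficients. The dynamical arguments adapt those of Glassey \cite{Gl}, Banica \cite{Ba} and Hmidi and Keraani \cite{HK}.

We note that the problem on the whole line with $u(0,t)=0$ splits into two copies of \eqref{eq}, with coefficients $g$ and $-g$. The results therefore apply to it as well.

\section{The Threshold Mass and Blow-up in $H^1_0$}
Integrals are over $(0,\infty)$ unless stated otherwise, a prime denotes $\partial_x$, and $\langle u,v\rangle=\re\int\bar uv$. We write $E=K-\frac g2B-\frac q3N$, where
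\[
K(u)=\int\Big(|u'|^2-\frac{h|u|^2}{x^2}\Big),\qquad B(u)=\int\frac{|u|^4}{x},\qquad N(u)=\int|u|^6 ,
\]
and we set
\[
f(u)=\frac gx|u|^2u+q|u|^4u,\qquad u_\lambda(x)=\lambda^{1/2}u(\lambda x),\qquad \Lambda u=\frac u2+xu'.
\]
The dilation $u\mapsto u_\lambda$ preserves $M$ and multiplies $K,B,N$ by $\lambda^2$. For $u\in X$,
\begin{equation}\label{basic}
\|u/x\|_2\le2\|u'\|_2,\qquad |u(x)|^2\le x\int_0^x|u'|^2,\qquad \|u\|_\infty^2\le2\|u\|_2\|u'\|_2 .
\end{equation}
In particular $K(u)$ is comparable to $\|u'\|_2^2$. We also use the sharp Gagliardo--Nirenberg inequality \cite{We},
\begin{equation}\label{GN}
\frac q3N(u)\le\Big(\frac{M(u)}{M_0}\Big)^2\|u'\|_2^2 .
\end{equation}
It holds on the whole line, where for $q>0$ it is an equality for the function $R(x)=(3/q)^{1/4}\sech^{1/2}2x$ of mass $M_0$.

\subsection{The Cauchy problem}
\begin{prop}\label{P1}
Each $u_0\in X$ gives a unique maximal solution $u\in C([0,T);X)$ of \eqref{eq}. It conserves $M$ and $E$. If $T<\infty$, then $\|u'(t)\|_2\to\infty$ as $t\to T^-$, and we say that $u$ blows up. For real bounded Lipschitz $\varphi$,
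\begin{equation}\label{flux}
\frac d{dt}\int\varphi|u|^2=2\im\int\varphi'\bar uu' .
\end{equation}
If $xu_0\in L_2$, then $V(t)=\int x^2|u|^2$ is finite, $d^2V/dt^2=8E(u_0)$, and
\begin{equation}\label{var}
V(t+\tau)=4\tau^2E\big(e^{ix^2/4\tau}u(t)\big),\qquad t,\,t+\tau\in[0,T),\quad\tau\ne0 .
\end{equation}
\end{prop}
\textbf{Proof.} By \eqref{basic}, $u_1u_2/x$ is bounded and $u_3/x\in L_2$ whenever $u_j\in X$. Hence $f$ maps $X$ into $X$ and is Lipschitz on bounded sets. Let $\mathcal H$ be the self-adjoint operator with form $K$. The group $e^{-it\mathcal H}$ preserves $K+M$, so the contraction principle in $X$ gives existence, uniqueness and the blow-up alternative.

Moreover $u$ is $C^1$ in time with values in $H^{-1}$, and $e^{it\mathcal H}u$ is $C^1$ with values in $X$. It follows that $K(u)$ and $\frac g2B(u)+\frac q3N(u)$ both have the derivative $2\langle\mathcal Hu,if(u)\rangle$, so $E$ is conserved. Pairing the equation with $i\varphi u$ gives \eqref{flux}, and $\varphi=1$ gives conservation of mass.

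Let $xu_0\in L_2$. Taking $\varphi=\min(x,\ell)^2$, applying Gronwall's lemma and letting $\ell\to\infty$, we see that $V$ is locally bounded and $dV/dt=4\im\int x\bar uu'$. By the equation and the homogeneity of $K$,
\[
\frac d{dt}\im\int\bar u\,(u_\lambda-u)=(1-\lambda^{-2})\langle\mathcal Hu,u_\lambda\rangle-\langle f(u),u_\lambda-u_{1/\lambda}\rangle .
\]
We integrate in time, divide by $\ln\lambda$ and let $\lambda\to1$. The quotient $(u_\lambda-u)/\ln\lambda$ tends boundedly to $\Lambda u$ in $L_2((1+x)^{-2}dx)$, while $(1+x)u$ and $(1+x)f(u)$ are bounded in $L_2$ on compact time intervals. Since $\langle f(u),\Lambda u\rangle=\frac g2B+\frac q3N$, the limit is $\frac d{dt}\im\int x\bar uu'=2E$. Thus $d^2V/dt^2=8E$, and \eqref{var} follows on expanding its right side in $\tau$. \hfill$\Box$

\subsection{The variational problem}
\begin{prop}\label{P2}
Let $u\in X$, $u\ge0$, $u\ne0$ solve $u''+hu/x^2+f(u)=\omega u$. Then $u>0$ and $\omega>0$.
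\end{prop}
\textbf{Proof.} A zero of $u$ in $(0,\infty)$ would be a double zero, so $u>0$. Since $u''/u\to\omega$ at infinity, Sturm comparison excludes $\omega<0$. The function $\phi(s)=e^{s/2}u(e^s)$ lies in $L_2(\mathbb{R})$ and solves
\begin{equation}\label{log}
\phi_{ss}-2\phi_s+\big(h+\tfrac34\big)\phi+g\phi^3+q\phi^5=\omega e^{2s}\phi .
\end{equation}
If $\omega=0$, then $Z=\phi_s^2+(h+\frac34)\phi^2+\frac g2\phi^4+\frac q3\phi^6$ satisfies $Z_s=4\phi_s^2$. As $\phi$ is positive and square integrable, $(\phi,\phi_s)\to0$ along some sequences tending to $+\infty$ and to $-\infty$. Hence $Z\equiv0$ and $\phi$ is constant, which is impossible. \hfill$\Box$

\medskip
For a compact interval $J\subset(0,\infty)$ we denote by $\chi_1,\chi_2\ge0$ smooth functions such that $\chi_1^2+\chi_2^2=1$, $\chi_1=1$ to the left of $J$ and $\chi_2=1$ to the right of $J$. They satisfy
\begin{equation}\label{ims}
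|(\chi_1u)'|^2+|(\chi_2u)'|^2=|u'|^2+(\chi_1'^2+\chi_2'^2)|u|^2 .
\end{equation}

\begin{prop}\label{P3}
(i) We have $0<M_*\le M_0$, and $E(u)\ge0$ if $M(u)\le M_*$. If $q>0$ and either $g>0$ or $g=0<h$, then $M_*<M_0$.

\noindent(ii) For each $\mu<M_*$ there is $c_\mu>0$ such that $E(u)\ge c_\mu\|u'\|_2^2$ whenever $M(u)\le\mu$.

\noindent(iii) If $M_*<M_0$, the infimum \eqref{Mstar} is attained. In all cases, every minimizer has zero energy and equals $e^{iP_0}Q_\lambda$ for some ground state $Q$.

\noindent(iv) For each $\mu>M_*$ there is $u\in C_c^\infty(0,\infty)$ with $M(u)=\mu$ and $E(u)<0$.
\end{prop}
\textbf{Proof.} (i) By \eqref{basic}, $B\le M\|u'\|_2^2$ and $N\le4M^2\|u'\|_2^2$, so $M_*>0$. The sign of $E$ follows from \eqref{Mstar} and continuity. For $q>0$ take $J=[1,2]$ and $v=\chi_2R(\cdot-\ell)$, so that $M(v)<M_0$. If $\tau>1$, then $E(\tau v)\to(\tau^2-\tau^6)\int_{\mathbb{R}}R'^2<0$ as $\ell\to\infty$. Hence $M_*\le M_0$. Furthermore
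\[
E(v)=-\frac g{2\ell}\Big(\int_{\mathbb{R}}R^4+o(1)\Big)-\frac h{\ell^2}\big(M_0+o(1)\big)+O(e^{-2\ell}),
\]
which is negative for large $\ell$ if $g>0$ or $g=0<h$.

(ii) and (iii) Suppose that
\[
\|u_n'\|_2=1,\qquad\limsup E(u_n)\le0,\qquad\limsup M(u_n)\le\mu<M_0 .
\]
Along a subsequence $u_n\rightharpoonup u$ in $X$, and $v_n=u_n-u\to0$ uniformly on bounded sets. By the Brezis--Lieb lemma \cite{BrL}, $E(u_n)=E(u)+E(v_n)+o(1)$, and likewise for $M$. Also $B(v_n)\le C\int_0^\ell|v_n|^2+C/\ell$ for every $\ell$, so $B(v_n)\to0$. With $J=[1,2]$, \eqref{ims} and \eqref{GN} give
\[
E(v_n)=K(\chi_1v_n)+\|(\chi_2v_n)'\|_2^2-\frac q3N(\chi_2v_n)+o(1)\ge c_0\|v_n'\|_2^2+o(1)
\]
for some $c_0>0$. Therefore $u\ne0$, $E(u)\le0$ and $M(u)\le\mu$.

If (ii) failed, dilation would produce such a sequence with $\mu<M_*$, contradicting \eqref{Mstar}. If $M_*<M_0$, a dilated minimizing sequence is such a sequence with $\mu=M_*$, and its limit is a minimizer.

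Let $u$ be any minimizer. Then $0\le E(|u|)\le E(u)\le0$, so $|u|$ minimizes $E$ at mass $M_*$. It therefore solves the equation of Proposition \ref{P2}, and $|u|=Q_\lambda$ with $\lambda^2=\omega$. The phase of $u$ is constant because $|u|>0$ and $E(u)=E(|u|)$.

(iv) Take $u\ge0$, $u\ne0$ with $M(u)<\mu$ and $E(u)\le0$. By Proposition \ref{P2} it is not a critical point of $E$. Hence some nearby function in $C_c^\infty$ has negative energy and mass below $\mu$. We supply the missing mass by adding a distant and very flat bump, whose energy is as small as we please. \hfill$\Box$

\subsection{The blow-up criterion}
For $q\le0$ put $Du=u'-\frac{\gamma}{2x}u+\kappa|u|^2u$. We expand $|Du|^2$, integrate by parts and use $h=\frac\gamma2-\frac{\gamma^2}4$. The boundary terms vanish by \eqref{basic}, and we obtain
\begin{equation}\label{bog}
E(u)=\|Du\|_2^2-\frac{g-g_c}{2}B(u).
\end{equation}
A nonzero solution of $Du=0$ has no zeros in $(0,\infty)$. The equation for $|u|^{-2}$ is linear and gives
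\begin{equation}\label{bern}
|u|^{-2}=\frac{2\kappa}{1+\gamma}\,x+Cx^{-\gamma}.
\end{equation}
No such function is in $L_2$. For $q<0$ we have $D\zeta=0$, and the positive solutions with $C>0$ are the dilations of $\zeta$.

\begin{thm}\label{T1}
(i) $M_*<\infty$ if and only if either $q>0$, or $q\le0$ and $g>g_c$.

\noindent(ii) If $M(u_0)<M_*$, the solution is global and bounded in $X$. If also $xu_0\in L_2$, then $\|u(t)\|_\infty\le Ct^{-1/2}$.

\noindent(iii) For any $\mu>M_*$ and $T>0$ there is $u_0\in C_c^\infty(0,\infty)$ of mass $\mu$ whose solution blows up at time $T$.

\noindent(iv) Every solution which blows up at time $T$ satisfies $\lim_{t\to T^-}\|u(t)\|_p=\infty$ for $2<p\le\infty$.
\end{thm}
\textbf{Proof.} (i) For $q>0$ we have $M_*\le M_0<\infty$. If $q\le0$ and $g\le g_c$, then \eqref{bog} and \eqref{bern} show that $E(u)>0$ for $u\ne0$. If $q=0<g$, large multiples of any $u\ne0$ have negative energy.

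Finally let $q<0$ and $g>g_c$. Take $u=\chi_1(x/\ell)\zeta$ with $J=[1,2]$ and $\ell\ge1$. Then $Du$ is supported in $[\ell,2\ell]$, where it is $O(\ell^{-3/2})$. Hence
\begin{equation}\label{upper}
E(u)\le C\ell^{-2}-C^{-1}(g-g_c),\qquad M(u)=w_\infty\ln\ell+O(1),
\end{equation}
with constants independent of $g$ and $\ell$. For large $\ell$ the energy is negative.

(ii) The first claim follows from Proposition \ref{P3}(ii) and the conservation laws. By \eqref{var}, $v=e^{-ix^2/4t}u(t)$ has energy $V(0)/4t^2$. Therefore $\|v'\|_2\le C/t$, and \eqref{basic} gives the decay.

(iii) Take the data of Proposition \ref{P3}(iv). Since $V\ge0$ and $d^2V/dt^2=8E<0$, the solution is not global. A dilation adjusts the blow-up time.

(iv) Since $B\le2N^{1/2}\|u'\|_2$, conservation of energy gives $\|u'\|_2^2\le C(1+N)$. For $2<p\le6$ we have the Gagliardo--Nirenberg inequality
\[
N\le C\|u\|_p^{8p/(p+2)}\|u'\|_2^{2(6-p)/(p+2)} .
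\]
The last exponent is less than $2$, so $\|u\|_p\to\infty$. For $p>6$ we interpolate $L_6$ between $L_2$ and $L_p$. \hfill$\Box$

\medskip\noindent
\textbf{Remark 1.} The blow-up solutions of \cite{Oz} have $q<0$, $h=\frac{\gamma_0}2-\frac{\gamma_0^2}4$ and $g=2\gamma_0\kappa$, with $\gamma_0>0$. If $\gamma_0>1$, then $\gamma=\gamma_0$ and $g=g_c$. If $\gamma_0<1$, then $\gamma=2-\gamma_0$ and $g<g_c$. In both cases all solutions in $X$ are global, although the cubic term is focusing. The value $\gamma_0=1$ gives $h=1/4$ and is outside our setting.

\section{Analysis of the Reduced Equation}
Eq. \eqref{gs} is the reduction of \eqref{eq} by the subalgebra $L_{1.3}$ of \cite{Oz}. Throughout this section $Q$ is a ground state. We denote by $\sigma_+=\gamma/2$ and $\sigma_-=1-\gamma/2$ the roots of $\sigma^2-\sigma+h=0$, and we define
\begin{equation}\label{vars}
m=\int_0^xQ^2,\qquad w=xQ^2,\qquad y=\frac{xQ'}{Q},\qquad \xi=\frac{x^2H}{Q^2},
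\end{equation}
where $H=Q'^2+\frac h{x^2}Q^2+\frac g{2x}Q^4+\frac q3Q^6-Q^2$. Then
\begin{equation}\label{H}
\xi=y^2+h+\frac g2w+\frac q3w^2-x^2,\qquad H'=-\Big(2h+\frac g2w\Big)\frac{Q^2}{x^3}.
\end{equation}

\subsection{The shape of a ground state}
\begin{prop}\label{P4}
As $x\to0$,
\begin{equation}\label{zero}
w\sim(1+\gamma)m,\qquad y-\sigma_+\sim\frac{x^2}{1+\gamma},\qquad \xi-\sigma_+\sim-\frac{x^2}{1+\gamma}.
\end{equation}
As $x\to\infty$, with $n=M_*-m$,
\begin{equation}\label{inf}
y\sim-x,\qquad w\sim2xn,\qquad \ln(1/n)\sim2x,\qquad H\to0,\qquad \xi\to0 .
\end{equation}
\end{prop}
\textbf{Proof.} We have $Q''+hQ/x^2=UQ$, where $U=1-gQ^2/x-qQ^4$ tends to $1$ at both ends by \eqref{basic}. Write $\sigma=\sigma_+$ and $\Psi=x^{2\sigma}(x^{-\sigma}Q)'$, so that $\Psi'=x^\sigma UQ$. Thus $\Psi$ has a limit at $0$. The limit is zero, since $x^{-\sigma}\Psi=Q'-\sigma Q/x\in L_2$ and $\sigma>1/2$.

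Near $0$ it follows that $\Psi>0$, that $x^{-\sigma}Q$ increases, and then that $\Psi\le Cx^{\sigma+1}Q$. So $\ln(x^{-\sigma}Q)$ has a bounded derivative, and $x^{-\sigma}Q$ has a positive limit. This gives the first two relations in \eqref{zero}, because $y-\sigma=x^{1-\sigma}\Psi/Q$. The third follows from \eqref{H} and $w=O(x^{1+\gamma})=o(x^2)$.

At infinity $Q''/Q\to1$, while $Q$ is positive and tends to zero. The Riccati equation for $Q'/Q$ then forces $Q'/Q\to-1$. Hence $n\sim Q^2/2$ and $H\to0$. Integrating $H'$ from infinity gives $H=O(n/x^3)$, and \eqref{inf} follows. \hfill$\Box$

\medskip
Let $L=-\partial_x^2+1-h/x^2-3gQ^2/x-5qQ^4$. For real $\eta\in X$ with $\int Q\eta=0$, let $u^\tau$ be the positive multiple of $Q+\tau\eta$ with mass $M_*$. Since $Q$ is a critical point of $E+M$ and $E(Q)=0$,
\begin{equation}\label{second}
0\le E(u^\tau)=\tau^2\langle L\eta,\eta\rangle+o(\tau^2).
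\end{equation}
By \eqref{gs} and the exponential decay of $Q$ we have $\Lambda Q\in X$. Differentiation of the equation for $Q_\lambda$ at $\lambda=1$ gives $L\Lambda Q=-2Q$. Note also that $w'=2Q\Lambda Q$.

\begin{prop}\label{P5}
There is $\bar x\in(0,\infty)$ such that $w'>0$ on $(0,\bar x)$ and $w'\le0$ on $[\bar x,\infty)$.
\end{prop}
\textbf{Proof.} Let $I$ be a component of $\{w'>0\}$, and let $\eta_I$ equal $\Lambda Q$ on $I$ and zero elsewhere. Then $\eta_I\in X$ and $\langle L\eta_I,\eta_I\rangle=-2\int_IQ\Lambda Q<0$. Two components would give a plane on which $L$ is negative definite. That plane contains a nonzero function orthogonal to $Q$, contradicting \eqref{second}. So $\{w'>0\}$ is an interval. Since $w'=(1+2y)Q^2$, Proposition \ref{P4} shows that it starts at $0$ and is bounded. \hfill$\Box$

\subsection{A sign property}
The quantity which governs uniqueness is
\begin{equation}
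A=\xi-\xi^2-h=(\xi-\sigma_-)(\sigma_+-\xi).
\end{equation}
To find its sign, let $\sigma$ be a nonzero one of the roots $\sigma_\pm$ and put
\[
k=\frac g{4\sigma},\qquad\theta=q+3k^2,\qquad\psi=Q'-\frac\sigma xQ+kQ^3,\qquad\Phi=H-\frac{\sigma Q^2}{x^2}=(\xi-\sigma)\frac{Q^2}{x^2}.
\]
Using \eqref{gs}, \eqref{H} and $\sigma^2-\sigma+h=0$ we find
\begin{subequations}
\begin{align}
\Phi'&=-2\sigma Q\psi/x^2,\label{Pa}\\
\psi'&=(3kQ^2-\sigma/x)\psi+(1-\theta Q^4)Q,\label{Pb}\\
\Phi&=\big(\tfrac13\theta Q^4-1\big)Q^2\quad\text{at the zeros of }\psi .\label{Pc}
\end{align}
\end{subequations}
By \eqref{inf}, $\Phi\to0$ and $\psi/Q\to-1$ at infinity.

\begin{prop}\label{P6}
There is $x_*\in(0,\infty]$ such that $A>0$ on $(0,x_*)$ and $A<0$ on $(x_*,\infty)$. If $h\le0$, then $g>0$ and $x_*=\infty$.
\end{prop}
\textbf{Proof.} Suppose first that $\sigma>0$. At a local maximum of $\Phi$, \eqref{Pa} gives $\psi=0$ and $\psi'\ge0$. Then $\theta Q^4\le1$ by \eqref{Pb}, and $\Phi<0$ by \eqref{Pc}. Since $\Phi\to0$ at infinity, it follows that $\Phi<0$ to the right of any point where $\Phi\le0$.

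For $\sigma=\sigma_+$, this and \eqref{zero} give $\xi<\sigma_+$ everywhere. If $h>0$, then $\sigma_->0$ as well. Hence $\xi-\sigma_-$, which is positive near $0$, is negative after its first zero if it has one. This proves the claim for $h>0$.

Let $h\le0$. We have to show that $\xi>\sigma_-$ everywhere. As $H$ is positive near $0$ and tends to zero at infinity, $H'<0$ somewhere, so $g>0$ by \eqref{H}. If $h=0$, then $H'<0$ everywhere, so $H>0$ and $\xi>0=\sigma_-$.

It remains to treat $h<0$. Take $\sigma=\sigma_-<0$, so that $\Phi=H+|\sigma|w/x^3$. Put $w_c=-4h/g$. Then $H'$ has the sign of $w_c-w$. By Proposition \ref{P5}, the nonempty set $\{w>w_c\}$ is an interval $(x_1,x_2)$ with $0<x_1<\bar x<x_2<\infty$. We show that $\Phi>0$ on each of the three resulting intervals.

(a) On $(0,x_1]$ the function $H$ is nondecreasing, so $\Phi>H>0$.

(b) On $[x_2,\infty)$ we have $y\le-1/2$, so $Q$ is strictly decreasing. Since $kw_c=-\sigma_+$, at $x_2$ we have $x\psi/Q=y-1<0$. Suppose that $\psi$ has a first zero $x_3>x_2$. Then $\psi'(x_3)\ge0$, so $\theta Q(x_3)^4\le1$ and $1-\theta Q^4>0$ on $(x_3,\infty)$. The linear equation \eqref{Pb} now gives $\psi>0$ on $(x_3,\infty)$, contradicting $\psi/Q\to-1$. Thus $\psi<0$ on $[x_2,\infty)$. By \eqref{Pa}, $\Phi$ decreases strictly to zero there, so it is positive.

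(c) On $[x_1,x_2]$ we have $H\ge H(x_2)$ and $w/x^3\ge w_c/x_2^3$. Hence $\Phi\ge\Phi(x_2)>0$. \hfill$\Box$

\medskip\noindent
\textbf{Remark 2.} In particular there is no ground state if $g\le0$ and $h\le0$. By Proposition \ref{P3}, $M_*=M_0$ in that case.

\subsection{The energy as a sum of two squares}
We now regard $w,y,\xi,A$ as functions of $m\in(0,M_*)$ and denote $d/dm=(x/w)\,d/dx$ by a dot. From \eqref{gs} and \eqref{H},
\begin{equation}\label{sys}
\dot w=1+2y,\qquad w\dot y=y-\xi-\frac g2w-\frac{2q}3w^2,\qquad w\dot\xi=2(1-y)\xi-2h-\frac g2w .
\end{equation}
Consequently $\beta=(y-\xi)/w$ satisfies an equation from which $g$ has disappeared:
\begin{equation}\label{ric1}
\dot\beta+2\beta^2+\frac{2q}3=-\frac{2A}{w^2}.
\end{equation}
We compare it with the homogeneous equation. Let $\ddot S+\frac{4q}3S=0$ with $S(0)=0$ and $\dot S(0)=1$. Then $S>0$ on $(0,M_0)$, which contains $(0,M_*)$, and $\alpha=\dot S/(2S)$ solves
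\begin{equation}\label{ric2}
\dot\alpha+2\alpha^2+\frac{2q}3=0 .
\end{equation}
Define
\[
a=\alpha-\beta,\qquad b=y-\alpha w=\xi-aw,\qquad c=\tfrac12aw^2=\tfrac12w(\xi-b).
\]
By \eqref{sys}--\eqref{ric2} these functions satisfy
\begin{equation}\label{abc}
\dot a+2(\alpha+\beta)a=\frac{2A}{w^2},\qquad \dot b+2\alpha b+\frac g2=-a,\qquad \dot c=b-b^2-h+2aw .
\end{equation}
For the last relation one starts from $\dot c=A-(\alpha+\beta)aw^2+aw(1+2y)$ and substitutes $\xi=b+aw$ and $(\alpha+\beta)w=2(y-b)-aw$.

\begin{prop}\label{P7}
We have $a>0$ on $(0,M_*)$. Let $u\in X$ have mass $M_*$, and put $m_u(x)=\int_0^x|u|^2$ and $I=\{x:0<m_u(x)<M_*\}$. Then
\begin{equation}\label{sos}
E(u)=\int_I\Big|u'-\Big(\alpha|u|^2+\frac bx\Big)u\Big|^2dx+\int_I\frac{a}{x^3}\big(x|u|^2-w\big)^2dx ,
\end{equation}
where $\alpha,a,b,w$ are evaluated at $m_u(x)$.
\end{prop}
\textbf{Proof.} As $m\to0$ we have $\alpha\sim1/(2m)$, while $\beta=o(1/m)$ by \eqref{zero}. So $a>0$ near $0$. Let $S_1>0$ solve $\dot S_1=2\beta S_1$. By \eqref{abc},
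\[
\frac d{dm}(SS_1a)=\frac{2SS_1A}{w^2}.
\]
By Proposition \ref{P6}, $SS_1a$ first increases and then possibly decreases, in both cases strictly. As $m\to M_*$, \eqref{inf} gives $\beta Q^2\to-1$. Hence $\beta<0$ eventually, and $S_1\to0$ because $\frac d{dx}\ln S_1=2\beta Q^2$. The lower limit of $SS_1a=\frac12\dot SS_1-SS_1\beta$ is therefore nonnegative. This proves that $a>0$ throughout.

Now let $r=|u|^2$ and $W=xr$, let $e$ be the integrand of \eqref{energy}, and put
\[
\Theta=\frac\alpha2r^2+\frac{br}x+\frac c{x^2},
\]
with coefficients evaluated at $m_u(x)$. Since $m_u'=r$, expansion gives, almost everywhere on $I$,
\begin{multline*}
x^3\Big(e-\Theta'-\Big|u'-\Big(\alpha r+\frac bx\Big)u\Big|^2\Big)
=2c+(b-b^2-h-\dot c)W\\
-\Big(\dot b+2\alpha b+\frac g2\Big)W^2-\frac12\Big(\dot\alpha+2\alpha^2+\frac{2q}3\Big)W^3 .
\end{multline*}
By \eqref{ric2} and \eqref{abc}, the right side is $aw^2-2awW+aW^2=a(W-w)^2$. As $u=0$ outside $I$, it remains to show that $\Theta\to0$ at both ends of $I$.

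At the left end, \eqref{zero} gives $\alpha=O(1/m_u)$, $b=O(1)$ and $c=O(m_u)$. Each of $r^2/m_u$, $r/x$ and $m_u/x^2$ is at most $4\int_0^x|u'|^2$, which tends to zero.

At the right end put $n=M_*-m_u$. We have $\alpha=O(1/n)$, and \eqref{inf} gives $b=O(\ln(1/n))$ and $c\to0$. Since $r^2\le4n\int_x^\infty|u'|^2$, again $\Theta\to0$. \hfill$\Box$

\begin{thm}\label{T2}
For all real $g,q$ and all $h<1/4$ there is at most one ground state. If it exists, the operator $L$ has trivial kernel in $X$.
\end{thm}
\textbf{Proof.} Let $u$ be another ground state. Since $E(u)=0$, \eqref{sos} gives $xm_u'=w(m_u)$. This equation is autonomous in $\ln x$, and $m_Q$ is a solution taking every value in $(0,M_*)$. Hence $m_u(x)=m_Q(\lambda x)$ for some $\lambda>0$, that is, $u=Q_\lambda$. Both functions solve \eqref{gs}, so $\lambda=1$.

Let $L\eta=0$ with $\eta\in X$ real. Then $\int Q\eta=-\frac12\langle L\Lambda Q,\eta\rangle=0$, and $E(u^\tau)=o(\tau^2)$ by \eqref{second}. Put $j=\int_0^xQ\eta$. For each $x>0$,
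\[
\lim_{\tau\to0}\frac{x|u^\tau|^2-w(m_{u^\tau})}{\tau}=2(xj'-\dot wj).
\]
Fatou's lemma in \eqref{sos} gives $xj'=\dot wj$. Since $\dot w=xw'/w$, we get $j=Cw$ and so $\eta=2C\Lambda Q$. Then $0=L\eta=-4CQ$, and $\eta=0$. \hfill$\Box$

\section{Blow-up at the Threshold Mass}
\subsection{Classification}
If $Q$ exists, the conformal symmetry of \eqref{eq} \cite{Oz} maps the standing wave $e^{i\lambda^2t}Q_\lambda$ to \eqref{pc}. As $Q$ decays exponentially, this solution belongs to $C([0,T);X)$. It has mass $M_*$, and as $t\to T^-$,
\[
(T-t)\|u'(t)\|_2\to\lambda\|Q'\|_2,\qquad|u(t)|^2\to M_*\delta(x).
\]
The second limit holds in the sense of distributions. It is the case $p=2$ of the type of limit obtained in \cite{Oz} for $p>2$.

\begin{thm}\label{T3}
Let $M_*<\infty$, and exclude the case $q>0$, $g=0$, $h\le0$. If a solution of mass $M_*$ blows up at time $T$, then the ground state $Q$ exists and the solution is \eqref{pc} for some $\lambda>0$ and $P_0\in\mathbb{R}$.
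\end{thm}
\textbf{Proof.} \emph{Step 1. The mass density has a limit.} For real bounded Lipschitz $\varphi$, the quadratic polynomial $\tau\mapsto E(e^{i\tau\varphi}u)$ is nonnegative. As in \cite{Ba}, its discriminant and \eqref{flux} give
\begin{equation}\label{ban}
\Big|\frac d{dt}\int\varphi|u|^2\Big|\le2E(u_0)^{1/2}\|\varphi'u\|_2 .
\end{equation}
So $\int\varphi|u|^2$ converges as $t\to T^-$. The choice $\varphi=\min(x/\ell,1)$ with $\ell$ large shows that no mass escapes to infinity. Therefore $|u(t)|^2dx$ converges weakly to a measure $\mu$ on $[0,\infty)$ of total mass $M_*$.

\emph{Step 2. The limit is a point mass.} For $J,\chi_1,\chi_2$ as in \eqref{ims},
\[
E(u)=E(\chi_1u)+E(\chi_2u)-\int_J(\chi_1'^2+\chi_2'^2)|u|^2-\int_J\chi_1^2\chi_2^2\Big(\frac gx|u|^4+q|u|^6\Big).
\]
Put $M_J=\int_J|u|^2$ and $G=\|(\chi_1u)'\|_2$. We estimate the last integral in the manner of \cite{OT}. Integration of $(\chi_1|u|^2)'$ from the right end of $J$ gives $\sup_J\chi_1|u|^2\le2M_J^{1/2}G+C_J$. Hence
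\begin{equation}\label{loc}
E(u_0)\ge E(\chi_1u)+E(\chi_2u)-8|q|M_J^2G^2-C_J(1+G),
\end{equation}
where $C_J$ does not depend on $t$.

Suppose that the support of $\mu$ contains two points. Choose a point strictly between them which is not an atom, and let $J$ be a small interval around it. There is $M_1<M_*$, independent of $J$, such that both $\chi_1u$ and $\chi_2u$ have mass at most $M_1$ for $t$ near $T$. Since $\limsup M_J\le\mu(J)$, we can take $J$ so small that $8|q|M_J^2\le c_{M_1}/2$ for $t$ near $T$. Then \eqref{loc}, Proposition \ref{P3}(ii) and \eqref{ims} bound $\|u'\|_2$, a contradiction. Thus $\mu=M_*\delta(x-x_0)$ for some $x_0\ge0$.

\emph{Step 3. The point is the origin.} Suppose $x_0>0$ and take $J=[x_0/3,x_0/2]$. Then $M(\chi_1u)$ and $M_J$ tend to zero, and $v=\chi_2u$ has $E(v)\ge0$. By \eqref{loc} and Proposition \ref{P3}(ii), $G$ and $E(v)$ are bounded, so $\|v'\|_2\to\infty$. Since $v$ vanishes on $(0,x_0/3)$,
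\begin{equation}\label{away}
\|v'\|_2^2-\frac q3N(v)-\frac g2B(v)\le C,\qquad B(v)\le C\|v'\|_2 .
\end{equation}
It follows that
\begin{equation}\label{Nbig}
\frac q3N(v)\ge(1-o(1))\|v'\|_2^2 .
\end{equation}
By \eqref{GN} this forces $q>0$ and $M_*=M_0$. Proposition \ref{P3}(i) and our hypothesis then leave only $g<0$. In that case \eqref{GN} and \eqref{away} show that $B(v)$ is bounded. Therefore
\[
N(v)\le\|v\|_\infty^2\Big(2x_0B(v)+\|v\|_\infty^2\int_{2x_0}^\infty|v|^2\Big)=o(\|v'\|_2^2),
\]
which contradicts \eqref{Nbig}. So $x_0=0$.

\emph{Step 4. Identification of the solution.} Take $\varphi=\min(x,\ell)^2$, for which $\varphi'^2\le4\varphi$ and $\int\varphi\,d\mu=0$. Integrating \eqref{ban} from $t$ to $T$ and letting $\ell\to\infty$, we get
\[
V(t)\le4E(u_0)(T-t)^2 .
\]
Hence $xu_0\in L_2$, and \eqref{var} gives $E(e^{ix^2/4T}u_0)=0$. By Proposition \ref{P3}(iii) and Theorem \ref{T2}, $e^{ix^2/4T}u_0$ is a dilation of $Q$ times a constant phase. So $u_0$ is the initial value of one of the solutions \eqref{pc}, and uniqueness in Proposition \ref{P1} completes the proof. \hfill$\Box$

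\subsection{The limit $g\to g_c^+$}
\begin{thm}\label{T4}
Fix $q<0$ and $h<1/4$, and let $g=g_c+\epsilon$. As $\epsilon\to0^+$,
\begin{equation}
M_*=\frac{w_\infty}2\ln\frac1\epsilon+O(1).
\end{equation}
If $\lambda$ is chosen so that $B(Q_\lambda)=B(\zeta)$, then $Q_\lambda\to\zeta$ uniformly on bounded sets.
\end{thm}
\textbf{Proof.} The upper bound follows from \eqref{upper} with $\ell=C\epsilon^{-1/2}$. In particular $\epsilon M_*$ is bounded.

For the lower bound let $\phi(s)=e^{s/2}Q(e^s)$, so that $\phi^2=w$ and $\int_{\mathbb{R}}\phi^2ds=M_*$. At the maximum of $\phi$, \eqref{log} gives $h+\frac34+gw+qw^2>0$. For $\epsilon=0$ this polynomial equals
\[
\Big(\frac{1+\gamma}2-\kappa w\Big)\Big(\frac{3-\gamma}2+3\kappa w\Big),
\]
whose larger root $w_\infty$ is simple. Hence $\phi^2\le\bar w:=w_\infty+C\epsilon$.

Put $\nu=(\gamma-1)/2$, $z=e^{-s}\phi$ and $F(s)=e^{s/2}(DQ)(e^s)$. Then
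\[
z_s-\nu z+\kappa\phi^2z=F,\qquad\int_{\mathbb{R}}F^2ds=\|DQ\|_2^2,\qquad B(Q)=\int_{\mathbb{R}}\phi^2z^2ds .
\]
Since $z\to0$ as $s\to\infty$, integration from $+\infty$ gives
\[
|z(s)|\le\int_0^\infty|F(s+\tau)|\exp\big[-\nu\tau+\kappa\min(\bar w\tau,M_*)\big]d\tau .
\]
We have $1\le\kappa\bar w-\nu\le1+C\epsilon$. So the integral of the exponential kernel is at most
\[
(1+\nu^{-1})\exp\big[(\kappa\bar w-\nu)M_*/\bar w\big]\le Ce^{M_*/w_\infty}.
\]
Young's inequality yields $B(Q)\le Ce^{2M_*/w_\infty}\|DQ\|_2^2$. On the other hand, $E(Q)=0$ and \eqref{bog} give $\|DQ\|_2^2=\frac\epsilon2B(Q)$. The lower bound follows.

Now normalize $B(Q_\lambda)=B(\zeta)$. Since $q<0$ and $E(Q_\lambda)=0$, we have $K(Q_\lambda)\le\frac g2B(\zeta)$. Hence $\|Q_\lambda'\|_2$ is bounded and $Q_\lambda^2\le C\min(x,1/x)$. Every sequence $\epsilon\to0^+$ thus has a subsequence along which $Q_\lambda$ converges, uniformly on bounded sets, to some $u\ge0$ with $u(0)=0$. Dominated convergence gives $B(u)=B(\zeta)$, and $\|DQ_\lambda\|_2^2=\frac\epsilon2B(\zeta)$ gives $Du=0$. By \eqref{bern}, $u$ is a dilation of $\zeta$, and the value of $B$ forces $u=\zeta$. \hfill$\Box$

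\section{Conclusion}
For real coefficients and $h<1/4$, the question raised in \cite{Oz} has a complete answer in $H^1_0$: blow-up occurs exactly when $q>0$, or $q\le0$ and $g>2(1+\sqrt{1-4h})\sqrt{-q/3}$. The exact solution found there marks the boundary of this region and is the limit of the minimal mass blow-up profiles. Uniqueness and nondegeneracy of these profiles come from the identity \eqref{sos}, which holds whatever the signs of the two nonlinear terms.

Some questions are not settled here. We have not treated complex coefficients or $h\ge1/4$. For $q>0$ and $g<0<h$ we have no explicit condition for the existence of the ground state. In the purely quintic case $q>0$, $g=0$, $h\le0$, our argument does not exclude threshold solutions concentrating at a point $x_0>0$; compare \cite{BCD}. Finally, Theorem \ref{T2} concerns minimizers, and we do not claim that \eqref{gs} has no other positive solutions.

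\begin{thebibliography}{99}
\bibitem{OG} C. \"Ozemir, F. G\"ung\"or, Symmetry classification of variable coefficient cubic-quintic nonlinear Schr\"odinger equations, J. Math. Phys. 54 (2013) 023502.
\bibitem{Oz} C. \"Ozemir, On some canonical classes of cubic-quintic nonlinear Schr\"odinger equations, J. Math. Anal. Appl. 446 (2017) 1814--1832.
\bibitem{GHO} F. G\"ung\"or, M. Hasanov, C. \"Ozemir, A variable coefficient nonlinear Schr\"odinger equation with a four-dimensional symmetry group and blow-up, Appl. Anal. 92 (2013) 1322--1331.
\bibitem{We} M. I. Weinstein, Nonlinear Schr\"odinger equations and sharp interpolation estimates, Comm. Math. Phys. 87 (1983) 567--576.
\bibitem{Me} F. Merle, Determination of blow-up solutions with minimal mass for nonlinear Schr\"odinger equations with critical power, Duke Math. J. 69 (1993) 427--454.
\bibitem{Ge} F. Genoud, An inhomogeneous, $L^2$-critical, nonlinear Schr\"odinger equation, Z. Anal. Anwend. 31 (2012) 283--290.
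\bibitem{CoG} V. Combet, F. Genoud, Classification of minimal mass blow-up solutions for an $L^2$ critical inhomogeneous NLS, J. Evol. Equ. 16 (2016) 483--500.
\bibitem{CsG} E. Csobo, F. Genoud, Minimal mass blow-up solutions for the $L^2$ critical NLS with inverse-square potential, Nonlinear Anal. 168 (2018) 110--129.
\bibitem{MNN} D. Mukherjee, P. T. Nam, P.-T. Nguyen, Uniqueness of ground state and minimal-mass blow-up solutions for focusing NLS with Hardy potential, J. Funct. Anal. 281 (2021) 109092.
\bibitem{Cs} E. Csobo, Existence and orbital stability of standing waves to a nonlinear Schr\"odinger equation with inverse square potential on the half-line, NoDEA Nonlinear Differential Equations Appl. 28 (2021).
\bibitem{Liu1} X. Liu, Classification of threshold dynamics for the focusing mass-critical inhomogeneous NLS, arXiv:2610.38285.
\bibitem{Liu2} X. Liu, Global well-posedness and scattering for the mass-critical NLS with an inverse-square potential, arXiv:2612.07336.
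\bibitem{LMR} S. Le Coz, Y. Martel, P. Rapha\"el, Minimal mass blow up solutions for a double power nonlinear Schr\"odinger equation, Rev. Mat. Iberoam. 32 (2016) 795--833.
\bibitem{SW} N. Shioji, K. Watanabe, A generalized Poho\v{z}aev identity and uniqueness of positive radial solutions of $\Delta u+g(r)u+h(r)u^p=0$, J. Differential Equations 255 (2013) 4448--4475.
\bibitem{YZZ} K. Yang, C. Zeng, X. Zhang, The uniqueness of the ground state and the dynamics of nonlinear Schr\"odinger equation with inverse square potential, arXiv:2603.10338.
\bibitem{DPG} J. D\'avila, M. del Pino, I. Guerra, Non-uniqueness of positive ground states of non-linear Schr\"odinger equations, Proc. Lond. Math. Soc. 106 (2013) 318--344.
\bibitem{SZ} L. Song, W. Zou, Uniqueness of positive solutions of double-power nonlinear stationary Schr\"odinger equations: the fixed frequency case and the fixed mass case, arXiv:2609.15882.
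\bibitem{Bo} E. B. Bogomolny, The stability of classical solutions, Sov. J. Nucl. Phys. 24 (1976) 449--454.
\bibitem{BL} R. D. Benguria, M. Loss, Connection between the Lieb--Thirring conjecture for Schr\"odinger operators and an isoperimetric problem for ovals on the plane, Contemp. Math. 362 (2004) 53--61.
\bibitem{Gl} R. T. Glassey, On the blowing up of solutions to the Cauchy problem for nonlinear Schr\"odinger equations, J. Math. Phys. 18 (1977) 1794--1797.
\bibitem{Ba} V. Banica, Remarks on the blow-up for the Schr\"odinger equation with critical mass on a plane domain, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 3 (2004) 139--170.
\bibitem{HK} T. Hmidi, S. Keraani, Blowup theory for the critical nonlinear Schr\"odinger equations revisited, Int. Math. Res. Not. 2005, 2815--2828.
\bibitem{BrL} H. Brezis, E. Lieb, A relation between pointwise convergence of functions and convergence of functionals, Proc. Amer. Math. Soc. 88 (1983) 486--490.
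\bibitem{OT} T. Ogawa, Y. Tsutsumi, Blow-up of $H^1$ solutions for the one-dimensional nonlinear Schr\"odinger equation with critical power nonlinearity, Proc. Amer. Math. Soc. 111 (1991) 487--496.
\bibitem{BCD} V. Banica, R. Carles, T. Duyckaerts, Minimal blow-up solutions to the mass-critical inhomogeneous NLS equation, Comm. Partial Differential Equations 36 (2011) 487--531.
\end{thebibliography}
\end{document}
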